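\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{glassumption}[thm]{Global Assumption}
\numberwithin{equation}{section}
\newcommand{\al}[1]{\mathbf{#1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VA}{\mathcal{V}_{\A}}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Aut}{Aut}
\let\phi=\varphi

\begin{document}

\title[Random Models]{Random Models of Linear Identities:\\
Term Operations and Maltsev Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maltsev condition, idemprimal, random algebra, clone}

\begin{abstract}
Bergman and Szendrei characterized the finite systems $\MM$ of idempotent
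linear identities whose random finite models are almost surely idemprimal.
We remove the idempotence hypothesis, and compute the probabilities of
primality and idemprimality for every finite linear system that is not
essentially unary. For every idempotent $\MM$ we prove that a random finite
model almost surely satisfies the same satisfiable idempotent linear Maltsev
conditions as the variety generated by its proper subalgebras. This yields a
formula for the probability that a random model of one such condition satisfies
another. We also describe the clone of a random idempotent model, apart from
one exception for commutative groupoids, and solve a problem of Bergman and
Szendrei on subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

Choose a Maltsev operation on a large finite set uniformly at random.
How likely is it that the resulting algebra has a majority term?
Which operations are generated by a random majority operation?
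Does a random idempotent groupoid have a Taylor term?

To make such questions precise, let $\MM=(\LL,\Sigma)$ consist of a finite
language and a finite set of linear identities. A \emph{model} of $\MM$ is an
$\LL$-algebra satisfying $\Sigma$. The \emph{probability} of a property is the
limit, as $n\to\infty$, of the proportion of models on $\{1,\dots,n\}$ that have
it, and \emph{almost surely} means with probability $1$. An algebra or variety
satisfies the Maltsev condition $\CC_\MM$ if it has terms obeying $\Sigma$.
A finite algebra is \emph{primal} if all operations on its universe are term
operations, \emph{idemprimal} if all idempotent operations are term operations,
and \emph{functionally complete} if all operations are polynomial operations.

Murski\v{\i}~\cite{murskii} proved that if $\Sigma=\emptyset$ and $\LL$ has a
symbol of arity at least $2$, then a random model is almost surely idemprimal.
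A random groupoid is primal with probability $1/e$ (see also
Davies~\cite{davies}). Bergman and Szendrei~\cite{BS} studied idempotent
systems. Let $p(k)$ be the number of linear terms in $k$ given variables,
counted modulo $\Sigma$, that are not equivalent to a variable. Their main
result, \cite[Theorem~5.1]{BS}, says that a random model of an idempotent
system is almost surely idemprimal if and only if $p(2)>2$. It was motivated by
the following question about idempotent linear systems $\MM$ and $\MM'$.
\begin{enumerate}
\item[$(\ddagger)$] With what probability does a random finite model of $\MM$
satisfy $\CC_{\MM'}$?
\end{enumerate}
If $p(2)>2$ and $\MM'$ is satisfiable, their theorem gives the answer $1$.
It does not settle $(\ddagger)$ when $p(2)\le2$, which is the case in all three
of our opening questions. For the first of these, \cite[Section~6]{BS} obtains
the upper bound $e^{-1/2}$.

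We strengthen their theorem in two directions. First, idempotence can be
dropped. If some linear term depends on two variables, then a random model is
almost surely idemprimal if and only if $p(k)>k$ for all $k\ge2$, and almost
surely primal if and only if $p(k)>k$ for all $k\ge1$.
Theorem~\ref{thm-idempr} proves this and gives the exact probabilities in all
other cases. It contains the theorems of Murski\v{\i} and of Bergman and
Szendrei.

Second, we answer $(\ddagger)$ for all pairs $\MM,\MM'$. Almost surely, the only
obstructions to an idempotent linear Maltsev condition in a random idempotent
model are its proper subalgebras (Theorem~\ref{thm-transfer}). These have
bounded size and a simple limiting distribution, so the probability in
$(\ddagger)$ always exists and is given by a finite formula
(Theorem~\ref{thm-limit}). The proof rests on a description of the term
operations of a random model (Theorem~\ref{thm-clone}). That description
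excludes commutative idempotent groupoids with a $3$-element subalgebra, for
which it can fail; the answer to $(\ddagger)$ has no exceptions. We also solve
\cite[Problem~4.6]{BS}.

Section~\ref{sec-systems} fixes notation. Section~\ref{sec-generic} isolates
some properties that hold almost surely and derives their consequences for
subpowers; the underlying estimates are in the Appendix.
Sections~\ref{sec-idempr}, \ref{sec-clone}, and \ref{sec-maltsev} treat
idemprimality, term operations, and Maltsev conditions, in that order.
Section~\ref{sec-appl} answers the opening questions and shows why our
hypotheses are needed.

\section{Linear Systems and Their Models}\label{sec-systems}

A term is \emph{linear} if it has at most one occurrence of an operation
symbol, and an identity is linear if both sides are. Languages have no nullary
symbols; a constant can be expressed by an identity $c(x)\approx c(y)$.
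A system is \emph{satisfiable} if it has a model with more than one element,
and \emph{idempotent} if $\Sigma\models f(x,\dots,x)\approx x$ for all $f\in\LL$.
A term \emph{depends} on a variable if its term operation does so in some model.
The set of these variables is the \emph{support} of the term.

\begin{glassumption}
$\MM=(\LL,\Sigma)$ is a finite system of linear identities in a finite language,
and some linear term depends on at least two variables.
\end{glassumption}

Thus $\MM$ is satisfiable. For idempotent systems this is the standing
assumption of~\cite{BS}; it excludes only the case where all operations are
projections.

For a nonempty set $X$, let $F(X)$ be the set of linear terms with variables in
$X$, taken modulo $\Sigma$. We regard $X$ as a subset of $F(X)$ and call the
other members \emph{nontrivial}. If $\emptyset\ne Y\subseteq X$, then $F(Y)$
consists of the members of $F(X)$ with support in $Y$. Let $p_j$ $(j\ge0)$ be
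the number of nontrivial members with a prescribed $j$-element support. Then
\[
p(k)=\sum_{j\ge0}p_j\binom kj\qquad(k\ge1),
\]
and $\MM$ is idempotent exactly when $p_0=p_1=0$. Let $d$ be the least $j\ge2$
with $p_j>0$, and fix a linear term $t=t(x_1,\dots,x_d)$ that depends on all its
variables. Note that $p(k)\ge\binom kd\ge\binom k2>k$ for $k\ge d+2$.

The next lemma is a form of \cite[Theorem~3.5]{BS} that needs no idempotence.
It holds for every satisfiable linear system.

\begin{lm}\label{lm-models}
Evaluation of linear terms is a bijection between the models on a set $A$ and
the maps $h\colon F(A)\to A$ that fix $A$ pointwise. A nonempty set
$B\subseteq A$ is a subalgebra if and only if $h(F(B))\subseteq B$.
\end{lm}

\begin{proof}
Given $h$, put $f^{\A}(\bar a)=h(f(\bar a))$. The two sides of an instance of an
identity of $\Sigma$ are the same member of $F(A)$, so $\A$ is a model. This
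construction is inverse to evaluation. The last statement is immediate.
\end{proof}

Hence in a random model the values of the nontrivial members of $F(A)$ are
independent and uniformly distributed in $A$.

\begin{df}
Let $A^*=A\cup\{*\}$, where $*$ is a new symbol. Put $[a]=\{a\}$ for $a\in A$,
and $[*]=A$. For $f\in\LL$ of arity $k$ and $\bar u\in(A^*)^k$, let
$f\langle\bar u\rangle$ be the linear term obtained from $f(\bar u)$ by treating
the elements of $A$ as variables and replacing the occurrences of $*$ by
pairwise distinct new variables. We call $\bar u$ \emph{open} for $f$ if
$f\langle\bar u\rangle$ depends on a new variable.

A set $I$ of argument places of $f$ is \emph{open} if the tuple with one element
$a\in A$ in all places of $I$, and $*$ elsewhere, is open. The system $\MM$ is
\emph{spreading} if some $f$ has an open set of places whose complement is also
open.
\end{df}

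If $d=2$, then $\MM$ is spreading: use the places of $x_1$ in $t$.

\section{Generic Models}\label{sec-generic}

We use the following consequence of Rosenberg's classification of maximal clones.

\begin{thm}[\cite{rosenberg}]\label{thm-rosenberg}
A finite algebra $\A$ with $|A|\ge3$ that is not primal has a compatible relation
of one of these kinds:
\begin{enumerate}
\item[(i)] a nonempty proper subset of $A$;
\item[(ii)] the graph of a permutation without fixed points;
\item[(iii)] a reflexive binary relation other than equality and $A^2$;
\item[(iv)] a proper subset of $A^k$, $k\ge3$, that contains all tuples with a
repeated entry;
\item[(v)] $\{(x,y,z,w):x-y=z-w\}$ for an abelian group on $A$.
\end{enumerate}
\end{thm}

\begin{df}
Let $K=d+5$. A finite model $\A$ of $\MM$ is \emph{generic} if $n=|A|$ exceeds
$K$ and all arities in $\LL$, and the following hold.
\begin{enumerate}
\item[(G1)] If $p(k)>k$, then $\A$ has no proper subalgebra of size $k$.
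\item[(G2)] $|t(S,\dots,S)|>|S|$ whenever $S\subseteq A$ and $K\le|S|<n$.
\item[(G3)] $|f([u_1],\dots,[u_k])|\ge K$ whenever $\bar u$ is open for $f$.
\item[(G4)] $\A$ has no nontrivial automorphism.
\item[(G5)] $\A$ has no compatible relation of kind (iii), (iv), or (v).
\item[(G6)] If $\MM$ is idempotent and $p(2)\le1$, then $\A$ has a $2$-element
subalgebra.
\end{enumerate}
\end{df}

\begin{lm}\label{lm-generic}
A random finite model of $\MM$ is almost surely generic.
\end{lm}

The proof is in the Appendix. By (G1), the proper subalgebras of a generic model
have at most $d+1$ elements. A generic model is functionally complete, by (G5)
and Theorem~\ref{thm-rosenberg} applied to its expansion by all constants.

The next lemma uses the minimal set technique of tame congruence theory
(compare \cite[Chapters~4 and~5]{HM}). We give a direct proof.

\begin{lm}\label{lm-section}
Let $\phi$ be a homomorphism from a finite algebra $\al R$ onto a functionally
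complete algebra $\A$. There is a set $N\subseteq R$, mapped bijectively onto
$A$ by $\phi$, that lies in a single block of every congruence
$\alpha\not\subseteq\ker\phi$ of $\al R$.
\end{lm}

\begin{proof}
Every operation on $A$ is induced by a polynomial of $\al R$. Among the unary
polynomials inducing the identity, choose $\varepsilon$ with range $N$ of least
size. Then $\phi(N)=A$. A unary polynomial $\sigma$ that induces the identity
and has range in $N$ permutes $N$, since $\sigma\varepsilon$ has range $\sigma(N)$.

Suppose $u,u'\in N$ and $\phi(u)=\phi(u')=a$. Choose a semilattice operation on
$A$ with neutral element $a$, and a polynomial $j(x,y)$ that induces it.
Composing with $\varepsilon$, we may assume $j$ has range in $N$. Let
$j'(x,y)=j(\cdots j(j(x,y),y)\cdots,y)$, with $|N|!$ occurrences of $j$. It
induces the same operation. Since $j(x,u)$ and $j(x,u')$ permute $N$, we have
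$j'(u,u)=u=j'(u,u')$. But $j'(u,y)$ also permutes $N$, so $u=u'$.

Now let $(r,r')\in\alpha$ with $\phi(r)\ne\phi(r')$. Given $u,u'\in N$, choose a
unary polynomial $\sigma$ with $\phi\sigma(r)=\phi(u)$ and
$\phi\sigma(r')=\phi(u')$. Then
$(u,u')=(\varepsilon\sigma(r),\varepsilon\sigma(r'))\in\alpha$.
\end{proof}

For $\al R\le\A^Z$, call a coordinate $z$ \emph{free} if the projection
$\pi_z\colon R\to A$ is onto and differs from $\pi_{z'}$ for every $z'\ne z$.

\begin{lm}\label{lm-product}
Let $\A$ be generic and $\al R\le\A^Z$ with $Z$ finite.
\begin{enumerate}
\item If $z$ is free, then $R$ contains $|A|$ tuples that agree outside $z$.
\item If $\MM$ is spreading, then $R$ contains a nonempty product
$\prod_{z\in Z}Q_z$ with $Q_z=A$ for every free $z$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) If $\ker\pi_{z'}\subseteq\ker\pi_z$, then $\pi_z=\sigma\pi_{z'}$ for a
homomorphism $\sigma$ from a subalgebra of $\A$ onto $\A$. By finiteness
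$\sigma$ is an automorphism, so $z'=z$ by (G4). Now apply
Lemma~\ref{lm-section} to $\pi_z$.

(2) An operation applied to product subsets of $R$ yields a product subset of
$R$, computed factor by factor. Let $I$ and its complement be open for $f$.
Given nonempty products $Q,Q'\subseteq R$, apply $f$ with $Q$ in the places of
$I$ and $Q'$ in the others. By (G3), the resulting factor at $z$ has at least
$K$ elements whenever $Q_z=A$ or $Q'_z=A$. Repeated application of
$P\mapsto t(P,\dots,P)$ turns all these factors into $A$, by (G2). In this way
we combine the products supplied by (1), one at a time.
\end{proof}

Call $\bar a\in A^m$ \emph{generating} if its entries generate $\A$, and
\emph{small} otherwise. The $m$-ary term operations form a subalgebra
$\Clo_m\A\le\A^{A^m}$ whose free coordinates are exactly the generating tuples.

\section{Criterion for Idemprimality without Idempotence}\label{sec-idempr}

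\begin{thm}\label{thm-idempr}
A random finite model of $\MM$ is almost surely functionally complete. It is
\begin{enumerate}
\item almost surely idemprimal if and only if $p(k)>k$ for all $k\ge2$;
\item almost surely primal if and only if $p(k)>k$ for all $k\ge1$.
\end{enumerate}
More precisely, with $\eta=\exp(-\sum_{j=1}^{d-1}1/j)$, the probabilities are as
follows.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|}
\hline
&System&Primal&Idemprimal\\ \hline
(a)&$p_1\ge2$, or $p_0\ge p_1=1$, or $p_0\ge d$&$1$&$1$\\ \hline
(b)&$p_1=1$, $p_0=0$, $d=2$&$\eta$&$1$\\
&$p_1=1$, $p_0=0$, $d\ge3$, spreading&$\eta$&$(1+e^{-1})\eta$\\
&$p_1=1$, $p_0=0$, $d\ge3$, not spreading&$\eta$&$\eta$\\ \hline
(c)&$p_1=0$, $p_0<d=2$, $p(2)\ge3$&$0$&$1$\\
&$p_1=0$, $p_0<d=2$, $p(2)=2$&$0$&$e^{-2}$\\
&$p_1=0$, $p_0<d=2$, $p(2)=1$&$0$&$0$\\ \hline
(d)&$p_1=0$, $p_0<d$, $d\ge3$&$0$&$0$\\ \hline
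\end{tabular}
\end{center}
\end{thm}

We first reduce both properties to questions about subalgebras.

\begin{lm}\label{lm-idempr}
A generic model $\A$ is primal if and only if it has no proper subalgebra.
If it has a proper subalgebra, then it is idemprimal if and only if all proper
subalgebras are singletons and $\MM$ is spreading.
\end{lm}

\begin{proof}
The first statement follows from (G4), (G5), and Theorem~\ref{thm-rosenberg}.
An idemprimal algebra has no proper subalgebra of size greater than $1$, so
assume that all proper subalgebras are singletons and that $\{a\}$ is one of them.
If $\MM$ is spreading, then the product in $\Clo_m\A$ given by
Lemma~\ref{lm-product}(2) contains every idempotent $m$-ary operation.

Otherwise the cross $(\{a\}\times A)\cup(A\times\{a\})$ is compatible. Indeed,
apply $f$ to pairs from the cross, and let $I$ be the set of places where the
first coordinate is $a$. In all other places the second coordinate is $a$.
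Since $I$ or its complement is not open, one coordinate of the result is
$f(a,\dots,a)=a$. Some idempotent binary operation does not preserve the cross,
so $\A$ is not idemprimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-idempr}]
By Lemma~\ref{lm-generic} we may disregard models that are not generic. This
gives functional completeness, and lets us use Lemma~\ref{lm-idempr}.

In case (a) we have $p(k)>k$ for all $k\ge1$; when $p_0\ge d$, use
$\binom kd\ge k-d+1$. So there is no proper subalgebra.

In case (b), $p(k)=k$ for $k<d$ and $p(k)>k$ for $k\ge d$. The nontrivial unary
term defines a uniformly random map $A\to A$, and the proper subalgebras are
the nonempty sets of size less than $d$ that are closed under this map.
The expected number of lists of distinct cycles of lengths $j_1,\dots,j_r$ tends
to $1/(j_1\cdots j_r)$. By the method of factorial moments
\cite[Section~6.1]{JLR}, the probability $\eta_n$ that there is no cycle of
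length less than $d$ tends to $\eta$. This settles primality, and also
idemprimality for $d=2$. Let $d\ge3$. Proper subalgebras exist and are all
singletons exactly when there is just one cycle of length less than $d$, and it
is a fixed point with no other preimage. This has probability
$n\cdot\frac1n(1-\frac1n)^{n-1}\eta_{n-1}\to e^{-1}\eta$.

In cases (c) and (d), any $(d-1)$-element set containing the values of the $p_0$
constant terms is a subalgebra, and $p(d-1)=p_0\le d-1$. This settles (d), and
primality in (c). In case (c) the probability that there is no $2$-element
subalgebra is
\[
\bigl(1-(2/n)^{p_2}\bigr)^{\binom n2}\ \text{ if }p_0=0,\qquad
\bigl(1-(2/n)^{p_2}\bigr)^{n-1}\ \text{ if }p_0=1.
\]
The limit is $0$, $e^{-2}$, or $1$ according as $p(2)=p_0+p_2$ is $1$, $2$, or
larger. If $p(2)\ge2$, then $p(k)>k$ for $k\ge3$, so there are no larger proper
subalgebras. This completes the table. Statements (1) and (2) follow from the
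values of $p(k)$ noted in each case.
\end{proof}

\section{Term Operations of Random Idempotent Models}\label{sec-clone}

In this section and the next, $\MM$ is idempotent. For a generic model $\A$,
let $\VA$ be the variety generated by the proper subalgebras of $\A$.

Make $A^*$ into an $\LL$-algebra $\A^*$ as follows: $f^*(\bar u)=*$ if $\bar u$
is open for $f$, and otherwise $f^*(\bar u)$ is the value of
$f\langle\bar u\rangle$ in $\A$. This algebra need not satisfy $\Sigma$.
We write $s^*$ for the operation that a term $s$ induces on it.
For $\al C\le\A$, the set $C\cup\{*\}$ forms a subalgebra $\al C^*$, which is
determined by $\al C$ and $\Sigma$. Let $\bar a^C$ be the result of replacing
the entries of $\bar a$ outside $C$ by $*$.

\begin{df}
Let $s$ be an $m$-ary term. A tuple $\bar a\in A^m$ is \emph{$s$-bound} if it is
small, or if $s^*(\bar a^C)\ne*$ for some proper subalgebra $\al C$ with
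$\al C^*\in\VA$.
\end{df}

Say that $\MM$ has \emph{groupoid type} if $p_2=1$ and $p_j=0$ for all $j\ge3$.
Its models are then, up to redundant operations, the commutative idempotent
groupoids $(A;t)$.

\begin{thm}\label{thm-clone}
Let $\A$ be a generic model of an idempotent system $\MM$. If $\MM$ has groupoid
type, assume that $\A$ has no $3$-element subalgebra. An operation
$g\colon A^m\to A$ is a term operation of $\A$ if and only if there is an
$m$-ary term $s$ such that
\begin{enumerate}
\item[(i)] $g$ agrees with $s$ on all $s$-bound tuples, and
\item[(ii)] $g$ depends only on variables in the support of $s$.
\end{enumerate}
\end{thm}

Necessity is trivial. We prepare the proof of sufficiency with some general
facts about a generic model $\A$.

Order $A^*$ by inclusion of the sets $[u]$. By (G1) and (G3), $[f^*(\bar u)]$ is
the subalgebra generated by $f([u_1],\dots,[u_k])$. Hence the operations of
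$\A^*$ are monotone. In particular,
\begin{equation}\label{eq-bound}
s^*(\bar a^C)\ne*\quad\text{implies}\quad s^{\A}(\bar a)=s^*(\bar a^C).
\end{equation}
Thus the conditions in Theorem~\ref{thm-clone} refer only to $\Sigma$ and the
proper subalgebras. Moreover, two terms that agree on the small tuples are
equivalent in $\VA$, so they have the same bound tuples and agree on them.

A \emph{box} of $\al R\le\A^Z$ is a tuple $\beta\in(A^*)^Z$ with
$\prod_z[\beta(z)]\subseteq R$. Every member of $R$ is a box.

\begin{lm}\label{lm-box}
For finite $Z$, the boxes of $\al R\le\A^Z$ form a subalgebra of $(\A^*)^Z$.
\end{lm}

\begin{proof}
If $\beta_1,\dots,\beta_k$ are boxes, then $R$ contains
$\prod_zf([\beta_1(z)],\dots,[\beta_k(z)])$. By idempotence, the values that
complete a fixed assignment of the other coordinates to a member of $R$ form a
subuniverse of $\A$. So we may replace the factors, one at a time, by the
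subalgebras they generate.
\end{proof}

Unless stated otherwise, boxes are boxes of $\Clo_m\A$. They never have $*$ at a
small tuple. Call a box \emph{good for $s$} if it agrees with $s$ on the small
tuples and has $*$ at every tuple that is not $s$-bound. The term operations in
such a box agree with $s$ on all $s$-bound tuples. Hence, if a good box exists,
every $g$ satisfying (i) is a term operation.

Call a set $I$ of places of $f\in\LL$ \emph{decisive} if putting $x$ in the
places of $I$ and $y$ in the others gives a term equivalent to $x$. Consider all
$f$, all decisive sets $I$, and all open tuples that have $*$ exactly outside
$I$. Let $\kappa$ be the least number of distinct elements of $A$ in such a
tuple, with $\kappa=\infty$ if there is none. This number depends only on $\MM$.
If $\kappa<\infty$, a witness gives a linear term $r(x_1,\dots,x_\kappa,z)$,
with $z$ in the places outside $I$, such that
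\begin{equation}\label{eq-r}
\Sigma\models r(x,\dots,x,z)\approx x,\qquad
r^*(a_1,\dots,a_\kappa,*)=*\ \text{ for distinct }a_i\in A.
\end{equation}
By the minimality of $\kappa$ and monotonicity, for decisive $I$ we have
\begin{equation}\label{eq-kappa}
f^*(\bar u)\ne*\quad\text{if $\{u_i:i\in I\}$ is a subset of $A$ of size
less than $\kappa$.}
\end{equation}

Let $\al S$ be the model on $\{0,1\}$ in which all nontrivial members of
$F(\{0,1\})$ have value $0$. Thus $f^{\al S}(\bar u)=1$ exactly when
$\{i:u_i=1\}$ is decisive. If $\kappa\ge2$, then \eqref{eq-kappa} shows that
$\{a\}^*\cong\al S$ for every $a\in A$, via $a\mapsto1$ and $*\mapsto0$.
In that case the operations of $\al S$ are monotone.

\begin{lm}\label{lm-one}
If $\kappa=1$, then every operation that agrees with a term on the small tuples
is a term operation.
\end{lm}

\begin{proof}
Let $\bar a$ be generating. Lemma~\ref{lm-product}(1) gives a box $\beta$ whose
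only $*$ is at $\bar a$. For a term operation $g$, the box $r^*(g,\beta)$ has
$*$ at $\bar a$ and agrees with $g$ elsewhere, by \eqref{eq-r}. So the values of
a term operation at generating tuples can be changed arbitrarily, one at a time.
\end{proof}

\begin{lm}\label{lm-maj}
If $\kappa\ge2$ and $d\ge3$, then every $g$ satisfying {\rm(i)} is a term
operation.
\end{lm}

\begin{proof}
By \cite[Theorem~2.9]{BS}, up to a permutation of variables $t$ is a majority,
minority, $\frac23$-minority, or semiprojection term. The last three satisfy
$t(x,y,\dots,y)\approx x$ and depend on their other variables, which would give
$\kappa=1$. So $d=3$ and $t$ is a majority term. Every $2$-element set is a
subalgebra, and both of its bijections onto $\al S$ are isomorphisms. Hence
$\al S\in\VA$, and $s^{\al S}$ is monotone and self-dual.

By the Baker--Pixley Theorem~\cite{BP}, an operation on a finite algebra with a
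majority term is a term operation if it can be interpolated by a term at any two
tuples. Let $\bar a\ne\bar b$. If both are small, $s$ interpolates $g$. So let
$\bar a$ be generating, let $\al B$ be generated by $\bar b$, and let
$\al R\le\al B\times\A$ be generated by the pairs $(b_i,a_i)$. We must show that
$(g(\bar b),g(\bar a))\in R$.

The fibers $R_b=\{a:(b,a)\in R\}$ are subalgebras of $\A$. By
Lemma~\ref{lm-product}(1), $R_u=A$ for some $u$. Suppose $a\ne a'$ lie in $R_b$.
Apply the basic operation in $t$, with $(b,a)$ and $(b,a')$ in the places of the
first two variables and arbitrary members of $\{u\}\times A$ in the others.
Since $t(b,b,u)=b$, (G3) gives $|R_b|\ge K$, so $R_b=A$. Thus $R_b=[\phi(b)]$
for a map $\phi\colon B\to A^*$, and
\begin{equation}\label{eq-lax}
f^*(\phi(\bar y))\le\phi(f(\bar y))\qquad\text{for all $f\in\LL$ and all
tuples $\bar y$ in $B$.}
\end{equation}

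Suppose first that $B=A$. We may assume $R\ne A^2$. In both directions some
fiber is full and all others are full or singletons. It follows that
$R=(\{u\}\times A)\cup(A\times\{v\})$ for some $v$. The sets $\{i:b_i=u\}$ and
$\{i:a_i=v\}$ cover all indices, so $s^{\al S}$ is $1$ at the characteristic
vector of one of them. By (i) and \eqref{eq-bound}, $g(\bar b)=u$ or
$g(\bar a)=v$, as required.

Now let $B\ne A$, so that $g(\bar b)=s(\bar b)$ and $|B|\le4$. We may assume
$\phi(s(\bar b))\ne*$. It suffices to show that $\bar a$ is $s$-bound.

\emph{Case 1: whenever $\phi(f(\bar y))=v\in A$, the set $\{i:\phi(y_i)=v\}$ is
decisive for $f$.} By induction on terms $w$, using \eqref{eq-kappa}, the
equality $\phi(w(\bar b))=v\in A$ implies $w^*(\bar a^{\{v\}})=v$. Take $w=s$.

\emph{Case 2: this fails for some $f,\bar y,v$.} Put $C=\phi(B)\cap A$.
By \eqref{eq-lax}, the term $w=f\langle\phi(\bar y)\rangle$ has support in $C$
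and value $v$. It is not equivalent to a variable, since otherwise
$\{i:\phi(y_i)=v\}$ would be decisive. So $|C|\ge3$. Consequently $|C|=3$,
$|B|=4$, and $\phi$ is a bijection onto $C\cup\{*\}$. By (G1), $p(4)\le4$, so
$p_3=1$. Therefore $w$ is the only nontrivial member of $F(C)$, and $C$ is a
subalgebra. Likewise the term $f(\bar y)$ is the only nontrivial member of
$F(T)$, where $T=\phi^{-1}(C)$, and $T$ is a subalgebra.

Equality now holds in every instance of \eqref{eq-lax}. This is clear if the
left side is $*$. Otherwise the term $f(\bar y)$ has support in $T$, so its
value is in $T$ and the right side is not $*$. Thus $\al C^*\cong\al B\in\VA$.
Since $\bar a^C\le\phi(\bar b)$ coordinatewise, we get
$s^*(\bar a^C)\le\phi(s(\bar b))\ne*$.
\end{proof}

It remains to treat $d=2$. Then $\MM$ is spreading, so
Lemma~\ref{lm-product}(2) gives, in each arity, a box $\omega$ with $*$ at every
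generating tuple. Also, $*$ is an absorbing element for the operation that any
nontrivial binary linear term induces on $\A^*$.

\begin{lm}\label{lm-meet}
Suppose that $\kappa\ge3$, or that $\kappa\ge2$, $p_2=1$, and $p_3=0$. Then each
$f\in\LL$ has a least decisive set $I_f$, and
$f^{\al S}(\bar x)=\bigwedge_{i\in I_f}x_i$.
\end{lm}

\begin{proof}
Supersets of decisive sets are decisive, so it suffices to show that $I\cap J$
is decisive when $I$ and $J$ are. Enlarging $I$, we may assume that $I\cup J$
contains all places. Form $w(x,y,z)$ from $f$ by putting $x$ on $I\cap J$, $y$
on $I\setminus J$, and $z$ on $J\setminus I$. If $\kappa\ge3$, then $w$ does not
depend on $z$, by \eqref{eq-kappa}. In the other case $w$ is equivalent to a
variable or to $t$ applied to two variables, and $w(x,x,z)\approx x$ gives the
same conclusion. By symmetry $w$ does not depend on $y$. So $w\approx x$.
\end{proof}

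\begin{lm}\label{lm-two}
If $\kappa\ge2$, $d=2$, and $\A$ has no $3$-element subalgebra, then every $g$
satisfying {\rm(i)} and {\rm(ii)} is a term operation.
\end{lm}

\begin{proof}
There is a term $q(x,z)$ such that $*$ is absorbing for $q^*$, and such that on
each $2$-element subalgebra of $\A$,
\[
q(x,z)=\begin{cases}x\wedge z&\text{if the subalgebra is a copy of }\al S,\\
x&\text{otherwise.}\end{cases}
\]
If $p_2\ne2$, take $q=t$: for $p_2=1$ every $2$-element model is a copy of
$\al S$, and for $p_2\ge3$ there are no such subalgebras. If $p_2=2$ and $t$ is
not commutative, then $t$ is a projection on the $2$-element models not
isomorphic to $\al S$; take $q=t(t(x,z),x)$. In the remaining case there are two
commutative terms $t,t'$, which are the two lattice operations on those models;
take $q=t(x,t'(x,z))$.

If $\al S$ does not embed in $\A$, then $q^*(s,\omega)$ is good for $s$. So
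regard $\al S$ as a subalgebra of $\A$. Say that a box $\beta$ \emph{dominates}
$s$ if it is $1$ at every tuple from $\{0,1\}^m$ where $s$ is $1$. If $\beta$
dominates $s$ and a box $\gamma$ agrees with $s$ on the small tuples, then so
does $q^*(\gamma,\beta)$, and this box has $*$ wherever $\gamma$ or $\beta$ does.
To obtain a good box it therefore suffices to find, for each $\bar a$ that is
not $s$-bound, a dominating box with $*$ at $\bar a$.

If $\kappa=2$, take
\[
\beta=s^*\bigl(r^*(x_1,s,\omega),\dots,r^*(x_m,s,\omega)\bigr).
\]
Since $r(1,1,z)=1$ and $s^{\al S}$ is monotone, $\beta$ dominates $s$. Put
$v=s(\bar a)$. By \eqref{eq-r} and \eqref{eq-kappa}, $r^*(a_i,v,*)$ is $v$ if
$a_i=v$, and $*$ otherwise. Hence $\beta(\bar a)=s^*(\bar a^{\{v\}})$. This is
$*$, because $\{v\}^*\cong\al S\in\VA$ and $\bar a$ is not $s$-bound.

Let $\kappa\ge3$. By Lemma~\ref{lm-meet}, $s^{\al S}=\bigwedge_{i\in I}x_i$ for
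some $I$. If $\al C$ is a proper subalgebra and $\bar u$ is a tuple in $C^*$,
then $f^*(\bar u)=*$ exactly when $u_i=*$ for some $i\in I_f$; this follows from
\eqref{eq-kappa} and Lemma~\ref{lm-meet}. So $(c,1)\mapsto c$, $(c,0)\mapsto*$
is a homomorphism of $\al C\times\al S$ onto $\al C^*$. Consequently
$\al C^*\in\VA$, and $\bar a$ is $s$-bound whenever $(a_i)_{i\in I}$ is small.

Suppose $\kappa<\infty$ and $\bar a$ is not $s$-bound. Then $(a_i)_{i\in I}$
generates $\A$, so there are terms $s_1,\dots,s_\kappa$ in the variables $x_i$
$(i\in I)$ with distinct values at $\bar a$. By \eqref{eq-r} and idempotence, the
box $r^*(s_1,\dots,s_\kappa,\omega)$ dominates $s$ and has $*$ at $\bar a$.

Finally, if $\kappa=\infty$, then each $f$ depends only on the places in $I_f$.
By induction the support of $s$ is $\{x_i:i\in I\}$. By (ii) we may delete the
other variables from both $s$ and $g$. Then $\omega$ dominates $s$, by
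idempotence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clone}]
By Lemmas~\ref{lm-one}, \ref{lm-maj}, and \ref{lm-two}, we may assume that
$\kappa\ge2$, $d=2$, and $\A$ has a $3$-element subalgebra. Then $p_2=1$ and
$p_3=0$ by (G1), and $\al S\in\VA$ by (G6).

A term $f(\bar u)$ with at most three distinct variables is equivalent to
$t(y,y')$ for some variables $y,y'$, possibly equal. Evaluating in $\al S$ and
using Lemma~\ref{lm-meet}, we get $\{y,y'\}=\{u_i:i\in I_f\}$. Hence
$I_f=\{i,j\}$ for some $i,j$, and $f(\bar x)\approx t(x_i,x_j)$ holds in all
models with at most three elements. So $s$ is equivalent in $\VA$ to a term
built from $t$ alone. Assume that $s$ is such a term; we construct a good box.

As $\MM$ does not have groupoid type, some $f$ depends on a place outside $I_f$.
Thus $\kappa=|I_f|=2$, and the term $r$ obtained from $f$ and $I_f$ satisfies
$r(x,y,z)\approx t(x,y)$. Define boxes recursively by
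\[
\beta_{x_i}=x_i,\qquad \beta_{t(s_1,s_2)}=r^*(\beta_{s_1},\beta_{s_2},\omega).
\]
Then $\beta_s$ agrees with $s$ on the small tuples. Suppose $\bar a$ is
generating and $\beta_s(\bar a)=v\ne*$. By \eqref{eq-r}, monotonicity, and
induction, all variables occurring in $s$ have value $v$ at $\bar a$. So
$s^*(\bar a^{\{v\}})=v$ and $\bar a$ is $s$-bound. Hence $\beta_s$ is good.
\end{proof}

\section{Maltsev Conditions in Random Idempotent Models}\label{sec-maltsev}

\begin{thm}\label{thm-transfer}
Let $\A$ be a generic model of an idempotent system $\MM$, and let $\MM'$ be a
satisfiable idempotent linear system. Then $\A$ satisfies $\CC_{\MM'}$ if and
only if $\VA$ does.
\end{thm}

For groupoid type we need a substitute for Theorem~\ref{thm-clone}. In that
case take all terms to be built from $t$. Fix a term $w$ whose operation lies in
the $4$-ary box $\omega$. Write $s(u_i)_i$ for $s(u_1,\dots,u_m)$, and put
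\[
\tilde s=s\Bigl(s\Bigl(s\bigl(s(w(x_i,x_j,x_k,x_l))_l\bigr)_k\Bigr)_j\Bigr)_i .
\]
The map $s\mapsto\tilde s$ respects equivalence in $\VA$, commutes with
substitutions of variables for variables, and fixes variables up to idempotence.
So it preserves the linear identities that a family of terms satisfies in $\VA$.

\begin{lm}\label{lm-groupoid}
Let $\MM$ have groupoid type and let $\A$ be generic. If $g$ agrees with
$\tilde s$ on the small tuples and depends only on variables occurring in $s$,
then $g$ is a term operation.
\end{lm}

\begin{proof}
We may assume that all of $x_1,\dots,x_m$ occur in $s$. Let $G$ be the set of
generating $m$-tuples. The term operations agreeing with $\tilde s$ outside $G$
restrict to a subalgebra $\al P\le\A^G$. We must show that $P=A^G$. By
Lemma~\ref{lm-product}(2), it suffices to show that every coordinate of $\al P$
is free.

Let $\bar a\in G$ and $\bar b\ne\bar a$. Since any four distinct elements
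generate $\A$, there are indices such that $a_i\ne b_i$ and $(a_i,a_j,a_k,a_l)$
is generating. Let $\al R$ be the restriction of $\Clo_m\A$ to
$\bar a$, $\bar b$, and the small tuples. Changing $w^{\A}$ at this one quadruple
always gives a term operation. So $\al R$ has a box that is $*$ at $\bar a$ and
agrees with $w(x_i,x_j,x_k,x_l)$ elsewhere. Substitute it for an occurrence of
that subterm in $\tilde s$. As $*$ is absorbing for $t^*$, Lemma~\ref{lm-box}
gives a box of $\al R$ that is $*$ at $\bar a$ and agrees with $\tilde s$
elsewhere. Thus $\pi_{\bar a}$ maps $P$ onto $A$, and it differs from
$\pi_{\bar b}$ if $\bar b\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-transfer}]
The forward implication is clear. For the converse let $\MM'=(\LL',\Sigma')$,
and let the terms $s_f$ $(f\in\LL')$ satisfy $\Sigma'$ in $\VA$. If $\MM$ has
groupoid type, replace them by the terms $\tilde s_f$.

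If $\VA$ is trivial, then $d=2$, so $\A$ is idemprimal by Lemma~\ref{lm-idempr}.
It satisfies $\CC_{\MM'}$ because $\MM'$ has a model on $A$, by
Lemma~\ref{lm-models}. Assume now that $\VA$ is nontrivial, and let $\al E$ be
its free algebra over the set $A$.

\begin{clm}
If $\bar a$ is $s$-bound, $\bar b$ is $s'$-bound, and
$s^{\al E}(\bar a)=s'^{\al E}(\bar b)$, then $s^{\A}(\bar a)=s'^{\A}(\bar b)$.
\end{clm}

\begin{proof}[Proof of the Claim]
Suppose one of the tuples is bound by way of $\al C^*\in\VA$. Evaluating the
identity $s(\bar a)\approx s'(\bar b)$ in $\al C^*$ gives
$s^*(\bar a^C)=s'^*(\bar b^C)\ne*$, and \eqref{eq-bound} applies.

Otherwise $\bar a$ and $\bar b$ lie in proper subalgebras $\al C$ and $\al D$.
These intersect, or else idempotence would give $\VA\models x\approx y$. Choose
a retraction $\psi\colon A\to C\cap D$ of sets. Evaluate the identity in
$\al C$, sending each variable in $C$ to itself and the others to their images
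under $\psi$. This gives $s(\bar a)=s'(\psi\bar b)$. In the same way $\al D$
gives $s(\psi\bar a)=s'(\bar b)$, and $\al C\cap\al D$ gives
$s(\psi\bar a)=s'(\psi\bar b)$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

By the Claim there is a map $\rho\colon E\to A$ with
$\rho(s^{\al E}(\bar a))=s^{\A}(\bar a)$ for all terms $s$ and all $s$-bound
$\bar a$. In particular $\rho$ fixes $A$ pointwise. Put
$g_f(\bar a)=\rho(s_f^{\al E}(\bar a))$; this is a reflection in the sense
of~\cite{BOP}. Applying $\rho$ to the instances of the linear identities of
$\Sigma'$ shows that the $g_f$ satisfy $\Sigma'$. Each $g_f$ satisfies (i) and
(ii) with respect to $s_f$, so it is a term operation by
Theorem~\ref{thm-clone} or Lemma~\ref{lm-groupoid}.
\end{proof}

We turn to the distribution of $\VA$. Let $\KK_0$ and $\KK_1$ be sets of
representatives for the isomorphism types of the finite models $\al B$ with
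$p(|B|)<|B|$ and with $p(|B|)=|B|$, respectively. Both sets are finite. Put
$\lambda_{\al B}=1/|\Aut\al B|$. The next lemma refines \cite[Theorem~4.5]{BS}.

\begin{lm}\label{lm-poisson}
Almost surely, every member of $\KK_0$ embeds in a random model. The numbers of
subalgebras isomorphic to the algebras $\al B\in\KK_1$ converge jointly to
independent Poisson variables with means $\lambda_{\al B}$.
\end{lm}

\begin{proof}
Let $k=|B|$. A given $k$-set is a subalgebra isomorphic to $\al B$ with
probability $k!\,\lambda_{\al B}\,n^{-p(k)}$. If $p(k)<k$, then $k\le d$, so
these events are independent. The sum of their probabilities tends to infinity,
which proves the first statement.

If $p(k)=k$, then either $k=d=p_d$, or $k=d+1$, $p_d=1$, and $p_{d+1}=0$. So all
members of $\KK_1$ have the same size $k$. By the method of factorial moments
\cite[Section~6.1]{JLR}, it suffices to prove the following for
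$\al B_1,\dots,\al B_\ell\in\KK_1$: the expected number of lists of distinct
subalgebras $\al C_1,\dots,\al C_\ell$ with $\al C_i\cong\al B_i$ tends to
$\prod_i\lambda_{\al B_i}$. Lists of pairwise disjoint sets contribute this
limit, by independence.

Consider lists with a fixed intersection pattern that are not pairwise disjoint.
Let $v=|\bigcup C_i|$, and let $\mu$ be the number of nontrivial members of
$\bigcup F(C_i)$. These lists contribute $O(n^{v-\mu})$, so we need $\mu>v$.
If $k=d$, then $\mu=\ell d>v$. If $k=d+1$, then $\mu$ counts the $d$-sets
contained in some $C_i$. Every point of the union lies in at least $d$ of them,
and a point common to two of the $C_i$ lies in more than $d$. Hence $d\mu>dv$.
\end{proof}

For $\KK_1\ne\emptyset$ there are $k^k$ models on a $k$-set, so
$\sum_{\al B\in\KK_1}\lambda_{\al B}=k^k/k!$. This solves \cite[Problem~4.6]{BS}.

\begin{cor}
If $p_d=1$ and $p_{d+1}=0$, then a random model has a $(d+1)$-element subalgebra
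with probability $1-\exp\bigl(-(d+1)^{d+1}/(d+1)!\bigr)$. This is $1-e^{-9/2}$
for $d=2$, and $1-e^{-32/3}$ for $d=3$.
\end{cor}

We can now answer $(\ddagger)$.

\begin{thm}\label{thm-limit}
Let $\MM$ be idempotent, and let $\MM'$ be a finite satisfiable idempotent linear
system. The probability that a random finite model of $\MM$ satisfies
$\CC_{\MM'}$ exists and equals
\[
\sum_{\KK}\ \prod_{\al B\in\KK}\bigl(1-e^{-\lambda_{\al B}}\bigr)
\prod_{\al B\in\KK_1\setminus\KK}e^{-\lambda_{\al B}},
\]
where $\KK$ ranges over the subsets of $\KK_1$ such that the variety generated
by $\KK_0\cup\KK$ satisfies $\CC_{\MM'}$. This expression is computable from
$\MM$ and $\MM'$. It is $0$ or $1$ if $p(k)\ne k$ for all $k\ge1$.
\end{thm}

\begin{proof}
By (G1) and Lemma~\ref{lm-poisson}, the summand for $\KK$ is the probability
that $\KK_0\cup\KK$ is the set of types of proper subalgebras. Apply
Lemma~\ref{lm-generic} and Theorem~\ref{thm-transfer}. The sets $\KK_0,\KK_1$
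are found by listing the models of each size $k\le d+1$, of which there are
$k^{p(k)}$. A strong Maltsev condition can be tested in a finitely generated
variety by inspecting a finite free algebra.
\end{proof}

Genericity does not depend on $\MM'$. So the formula also holds for arbitrary
disjunctions of such conditions, for example congruence distributivity,
congruence modularity, and the existence of a Taylor term.

\section{Application to Familiar Maltsev Conditions}\label{sec-appl}

\subsection{Systems with one noncommutative binary term.}
Suppose that $\MM$ is idempotent, $p_2=2$, and $t$ is not commutative. Then
$\KK_0$ contains only the trivial algebra. The three members of $\KK_1$ are the
$2$-element models on which $t(x,y)$ is $x$, $y$, or $x\wedge y$. Their means
$\lambda_{\al B}$ are $\frac12$, $\frac12$, and $1$.

For a Maltsev operation $f$, take $t(x,y)=f(x,y,x)$. The second model is the
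minority algebra, which has no majority term. Put $x\sqcup y=f(x,t(x,y),y)$.
This is $y$ on the first model and $x\vee y$ on the third, so
\[
t(x,z)\sqcup f(x,f(x,y,z),z)
\]
is a majority term for both. Hence \emph{a random Maltsev algebra has a majority
term with probability exactly $e^{-1/2}$.}

For an idempotent binary operation, the three models are two projection algebras
and a semilattice. So a random idempotent groupoid has a Taylor term with
probability $e^{-1}$.

For a ternary weak near unanimity operation, they are the majority algebra, the
minority algebra, and a semilattice. A Maltsev term exists with probability
$e^{-3/2}$, and so does a majority term.

\subsection{Majority operations, minority operations, and semiprojections.}
Let $\MM$ define a single majority, minority, or $\frac23$-minority operation,
or a $d$-ary semiprojection with $d\ge3$. Then $p_d=d!>d$, so the proper
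subalgebras of a generic model are the sets of size less than $d$. No tuple of
distinct elements is $t$-bound. By Theorem~\ref{thm-clone}, \emph{a random
operation of any of these kinds almost surely generates every operation of the
same kind on its universe.}

\subsection{The hypotheses are needed.}
Theorem~\ref{thm-transfer} fails without idempotence of $\MM$. Take a majority
operation together with a unary operation subject to no identities. This system
has $p_0=0$, $p_1=1$, $d=3$, and is not spreading. By Section~\ref{sec-idempr},
with probability $e^{-5/2}$ the only proper subalgebra is a singleton and the
associated cross is compatible. Then $\VA$ is trivial, but $\A$ has no Maltsev
term.

Theorem~\ref{thm-limit} fails without linearity of $\MM'$. An idemprimal algebra
has a term making it an affine space over the $2$-element field exactly when its
size is a power of $2$. So the limit need not exist.

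Finally, Theorem~\ref{thm-clone} fails without its assumption on groupoids.
Let $\al B$ be the commutative idempotent groupoid on $\{a,b,c\}$ with $ab=c$,
$ac=a$, and $bc=c$. By Lemma~\ref{lm-poisson}, it embeds in a random commutative
idempotent groupoid with probability $1-e^{-1}$. We claim that a term $s(x,y)$
with $s(a,b)=s(b,a)=c$ is equivalent to $xy$. Write $s=s_1s_2$. A term containing
both variables takes values in $\{a,c\}$ at these two pairs. So if both factors
contain both variables, each has value $c$ at both pairs, and induction applies.
Otherwise, say, $s_1$ contains only $x$. Then $a\cdot s_2(a,b)=c$ forces
$s_2(a,b)=b$, so $s_2$ contains only $y$. This proves the claim.
Thus, when $\al B$ embeds, no term operation other than $xy$ agrees with $xy$ on
the small pairs. Yet a fixed pair is almost surely generating, and a generating
pair is not $xy$-bound.

\appendix
\section{Proof of Lemma~\ref{lm-generic}}

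We use Lemma~\ref{lm-models} throughout, and assume that $n$ is large.

\emph{Properties {\rm(G2)} and {\rm(G1)}.} The estimate is a variant of
Murski\v{\i}'s; compare \cite[Lemma~4.4]{BS}. If (G2) fails, then
$t(S,\dots,S)\subseteq T$ for some sets of equal size $k$ with $K\le k<n$. This
restricts at least $\binom kd\ge\binom k2$ independent values. So the
probability of failure is at most
\[
\sum_{k=K}^{n-1}\binom nk^2\Bigl(\frac kn\Bigr)^{\binom k2}.
\]
For $7\le k\le n/2$, the bound $\binom nk\le(en/k)^k$ shows that the summand is
at most
\[
\bigl(e^2(k/n)^{(k-5)/2}\bigr)^k\le\bigl(e^2\,k\,2^{-(k-7)/2}/n\bigr)^k\le(c/n)^k
\]
for an absolute constant $c$. For $k=n-j>n/2$ it is at most
$n^{2j}\exp\bigl(-j\binom k2/n\bigr)\le(n^2e^{-n/10})^j$. Both geometric series
tend to $0$. This proves (G2), which excludes proper subalgebras of size at least
$K$. For each $k<K$ with $p(k)>k$, the expected number
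$\binom nk(k/n)^{p(k)}$ of $k$-element subalgebras tends to $0$. This proves (G1).

\emph{Property {\rm(G3)}.} Let $f$ have arity $k$, and let $f\langle\bar u\rangle$
depend on the new variable $y$. Assign distinct unused elements of $A$ to the
other new variables, and let $y$ range over the remaining elements. We obtain at
least $n-k$ members of $F(A)$ with distinct supports. Either all are variables,
and their values are distinct, or all are nontrivial. In the second case they
take fewer than $K$ values with probability at most $n^K(K/n)^{n-k}$. There are
only polynomially many pairs $(f,\bar u)$.

\emph{Property {\rm(G4)}.} We follow \cite[Lemma~5.4]{BS}. Let $\sigma$ be a
permutation with $\sigma(a)=b\ne a$. There are at least $n-2$ sets $D$ of size
$d$ with $a\in D$ and $b\notin D$. These sets and their images are all distinct.
If $\sigma$ is an automorphism, then the value of $t$ at an enumeration of $D$
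determines its value at the image tuple. This has probability at most $n^{2-n}$,
and $n!\,n^{2-n}\to0$.

\emph{Property {\rm(G5)}.} For each pair $a\ne b$, fix distinct elements
$c_3,\dots,c_d\notin\{a,b\}$. Partition $A\setminus\{c_3,\dots,c_d\}$ into sets
$X,Y_1,Y_2,Y_3$ of size at least $n/5$, with $a,b\in X$. Put
$x\cdot y=t(x,y,c_3,\dots,c_d)$. The values $x\cdot y$ with $x\in X$ and
$y\in Y_1\cup Y_2\cup Y_3$ are independent and uniform.

\begin{clm}
Almost surely the following hold for all $a\ne b$ and all $a',b',c'\in A$.
\begin{enumerate}
\item Some polynomial $x\mapsto((x\cdot y_1)\cdot y_2)\cdot y_3$ sends $(a,b)$
to $(a',b')$.
\item There are $x\ne x'$ in $X$ and $y,y'\in A$ with $x\cdot y'=c'$,
$x\cdot y=a'$, and $x'\cdot y=b'$.
\item For all $x\ne x'$ in $X$ there is $y$ with $x\cdot y\ne x'\cdot y$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of the Claim]
Fix the five elements, and let $\ell=\lceil n^{2/3}\rceil$. We construct two
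families, each consisting of $\ell$ pairwise disjoint ordered pairs of distinct
elements of $X$. The pairs in the first have the form $(a\cdot y,b\cdot y)$ with
$y\in Y_1$. Each pair $(x,x')$ in the second satisfies
$(x\cdot y,x'\cdot y)=(a',b')$ for some $y\in Y_3$.

Reveal the columns $y$ of $Y_1$ and $Y_3$ one at a time. While a family is
incomplete, at least $n/6$ elements of $X$ are unused by it. So the next column
supplies a new pair with conditional probability at least a positive constant.
For the second family, see this by splitting the unused elements into two nearly
equal parts and looking for $a'$ in one and $b'$ in the other. By Chernoff's
bound, both families are completed except with probability $e^{-\Omega(n)}$.

Now reveal the columns of $Y_2$. For $(x,x')$ in the first family and $y\in Y_2$,
the pairs $(x\cdot y,x'\cdot y)$ are independent and uniform in $A^2$. If one of
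them lies in the second family, then (1) holds. This fails with probability at
most $(1-\ell/n^2)^{\ell n/5}\le\exp(-n^{1/3}/5)$. Statement (2) holds if
$x\cdot y'=c'$ for some $(x,x')$ in the second family and some $y'\in Y_2$. This
fails with probability at most $(1-1/n)^{\ell n/5}\le e^{-\ell/5}$. Statement (3)
fails with probability at most $n^{2-n/5}$. Sum these bounds over the at most
$n^5$ choices.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Compatible relations of kinds (iii)--(v) contain the constant tuples, so they are
preserved by polynomials. Statement (1) excludes kind (iii). For kind (iv), note
that $\cdot$ is onto by (2). Hence every tuple $(c',a',b',\dots)$ is a
coordinatewise product $(x,x,x',\dots)\cdot(y',y,y,\dots)$ of tuples with
repeated entries, and the relation would be all of $A^k$. A compatible relation
of kind (v) would make $x\cdot y-x'\cdot y$ independent of $y$. This contradicts
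(3) together with the case $a'=b'$ of (2).

\emph{Property {\rm(G6)}.} If $p(2)=0$, every $2$-element set is a subalgebra.
If $p(2)=1$, the probability of failure is $(1-2/n)^{\binom n2}\to0$. \qed

\begin{thebibliography}{9}

\bibitem{BP} K.~A. Baker and A.~F. Pixley,
\emph{Polynomial interpolation and the Chinese remainder theorem for algebraic
systems}, Math. Z. \textbf{143} (1975), 165--174.

\bibitem{BOP} L. Barto, J. Opr\v{s}al, and M. Pinsker,
\emph{The wonderland of reflections}, Israel J. Math. \textbf{223} (2018),
363--398.

\bibitem{BS} C. Bergman and \'A. Szendrei,
\emph{Random models of idempotent linear Maltsev conditions. I. Idemprimality},
Algebra Universalis \textbf{81} (2020), Paper No.~9.
Statement numbers refer to arXiv:1901.06316.

\bibitem{davies} R.~O. Davies,
\emph{On $n$-valued Sheffer functions},
Z. Math. Logik Grundlag. Math. \textbf{25} (1979), 293--298.

\bibitem{HM} D. Hobby and R. McKenzie,
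\emph{The Structure of Finite Algebras},
Contemp. Math. \textbf{76}, Amer. Math. Soc., 1988.

\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski,
\emph{Random Graphs}, Wiley, 2000.

\bibitem{murskii} V.~L. Murski\v{\i},
\emph{The existence of a finite basis of identities, and other properties of
``almost all'' finite algebras} (Russian),
Problemy Kibernet. \textbf{30} (1975), 43--56.

\bibitem{rosenberg} I.~G. Rosenberg,
\emph{\"Uber die funktionale Vollst\"andigkeit in den mehrwertigen Logiken},
Rozpravy \v{C}eskoslovensk\'e Akad. V\v{e}d \v{R}ada Mat. P\v{r}\'{\i}rod.
V\v{e}d \textbf{80} (1970), 3--93.

\end{thebibliography}

\end{document}
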